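# A short proof of the Ben-Hamou–Boucheron–Ohannessian concentration theorem for the missing mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ben-Hamou, Boucheron and Ohannessian proved that the missing mass of a sample of size $n$ is sub-gamma with scale $1/n$, and that under regular variation the variance factor can be taken of the order of the true variance. We give a short self-contained proof. One coupling handles both tails and both sampling schemes, without negative association or Bennett's inequality. One variance factor handles every index of regular variation. In the slowly varying case, previously the hardest, the argument takes a few lines and improves the constant from $12$ to $1+o(1)$.

## 1. The theorem and its known proofs

Let $(p_j)$ be a probability distribution on a countable set of symbols, with all $p_j>0$. Draw an i.i.d. sample whose size is either $n$ (the *binomial setting*) or an independent Poisson variable of mean $n$ (the *Poisson setting*). Let $A_j$ be the event that $j$ does not occur in the sample. In both settings,
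$$q_j:=\mathbb P(A_j)\le e^{-np_j}.$$
The missing mass and its centred log-Laplace transform are
$$M=\sum_j p_j\mathbf 1_{A_j},\qquad \psi(\lambda)=\log\mathbb E\,e^{\lambda(M-\mathbb EM)}.$$
We say that $M$ is *sub-gamma with variance factor $v$* (on the right tail, with scale $1/n$) if
$$\psi(\lambda)\le\frac{v\lambda^2}{2(1-\lambda/n)}\qquad(0\le\lambda<n).$$

The expected number of symbols seen exactly $r$ times in a Poisson sample of mean size $t$ is
$$\Phi_r(t)=\sum_j e^{-tp_j}\frac{(tp_j)^r}{r!}.$$
Put $\Phi_{\ge2}=\sum_{r\ge2}\Phi_r$ and
$$v_n^-=\frac{2\Phi_2(n)}{n^2},\qquad v_n^+=\frac{2\Phi_{\ge2}(n)}{n^2}.$$

The regularity hypotheses concern the counting function $L(t)=\#\{j:p_j\ge1/t\}$ as $t\to\infty$.

* $(\mathrm R_\alpha)$, for $0<\alpha\le1$: $L(tx)/L(t)\to x^\alpha$ for all $x>0$. In this case we set $a=\alpha L$.
* $(\mathrm R_0)$: $(L(tx)-L(t))/a(t)\to\log x$ for all $x>0$, for some function $a(t)\to\infty$.

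The main result of [1] consists of its Theorems 3.9, 4.1 and 4.6, which are parts (a), (b) and (c) below. We include the accompanying left-tail bound, which goes back to McAllester and Ortiz [2], and the extension of (b) to $\alpha=1$ from [1, §4.2].

**Theorem A** (Ben-Hamou, Boucheron and Ohannessian). *The following hold in both settings.*

*(a) For every distribution and every $n$, $\psi(\lambda)\le v_n^-\lambda^2/2$ for $\lambda\le0$, and $M$ is sub-gamma with variance factor $v_n^+$. If $(\Phi_r(n))_{r\ge2}$ is non-increasing, then $v_n^+$ may be replaced by $v_n^-$.*

*(b) Under $(\mathrm R_\alpha)$ with $0<\alpha\le1$, we have $\operatorname{Var}(M)/v_n^-\to1-2^{\alpha-2}$ and $v_n^-/v_n^+\to\alpha/2$.*

*(c) Under $(\mathrm R_0)$, we have $\operatorname{Var}(M)\sim 3a(n)/(4n^2)$, and $M$ is sub-gamma with variance factor $12a(n)/n^2$ for all large $n$.*

### Known proofs

The proof of (a) in [1] reduces to independent summands by the negative association of multinomial counts [3]. It then applies Bennett's inequality to each summand and expands in a power series, obtaining
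$$\psi(\lambda)\le\sum_{r\ge2}(\lambda/n)^r\,\Phi_r(n)\qquad(\lambda\ge0).$$
To deduce (c), the authors prove that $\Phi_r(n)\le6a(n)$ for large $n$, *uniformly in $r$*. This is the longest proof in [1]. It uses five auxiliary integrals, the Potter–Drees inequalities, incomplete gamma functions and Stirling's formula.

Skorski [4] reworked the estimate for independent summands, and Chandra and Thangaraj [5] refined it. Both still start from negative association. Ayed, Battiston, Camerlenghi and Favaro [6] gave a short version of the argument for feature models, where the summands are independent to begin with. The simplifications in [7, 8] concern the worst-case sub-Gaussian bound, which does not imply Theorem A. I know of no other proof of (c).

### What is new

We work with the single function
$$V(t)=\sum_jp_j^2e^{-tp_j}=\frac{2\Phi_2(t)}{t^2}.$$
Note that $v_n^-=V(n)$. Define
$$v_n^*=\max_{0\le t\le n}\,(t/n)^3\,V(t).$$
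Thus we control only doubletons, at times up to $n$, where [1] controls all multiplicities at time $n$. This removes the need for any estimate uniform in $r$.

**Theorem 1.** *In both settings, for every distribution and every $n$, $\psi(\lambda)\le v_n^-\lambda^2/2$ for $\lambda\le0$, and $M$ is sub-gamma with variance factor $v_n^*$. Moreover,*
$$v_n^*\le\frac2{n^2}\sup_{r\ge2}\Phi_r(n)\le v_n^+.\tag{1}$$

**Theorem 2.** *Assume $(\mathrm R_\alpha)$ with $0\le\alpha\le1$. Then $v_n^*=v_n^-$ for all large $n$. Moreover, in both settings,*
$$v_n^-\sim\Gamma(2-\alpha)\frac{a(n)}{n^2},\qquad \frac{v_n^-}{v_n^+}\to\frac\alpha2,\qquad \frac{\operatorname{Var}(M)}{v_n^-}\to1-2^{\alpha-2}.$$

Theorem 1 contains (a), since the middle term of (1) equals $v_n^-$ when $(\Phi_r(n))_{r\ge2}$ is non-increasing. Theorem 2 contains (b). Together they give (c), with $12$ replaced by $1+o(1)$.

They also improve the right-tail variance factor in case (b), by the asymptotic ratio $2/\alpha$. For every $\alpha\in[0,1]$ and all large $n$, the same factor $v_n^-$ now serves for both tails.

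### Ideas taken from elsewhere

Emptying an urn by rethrowing its balls is a classical coupling [9]. Deriving a differential inequality from such a size-bias coupling is the method of Ghosh and Goldstein [10], developed further in [11, 12]. Applied to $M$, the bounds in those papers have scale $\max_jp_j$. We reach scale $1/n$ by keeping each increment $p_j$ inside the sum. The expansion that proves (1) is the power series of [1], differentiated twice.

## 2. Proof of Theorem 1

**The coupling.** Fix $j$ with $q_j>0$. In the binomial setting, redraw each observation equal to $j$ until it differs from $j$. In the Poisson setting, delete these observations.

In either case the new sample has the law of the original sample conditioned on $A_j$. Every symbol other than $j$ that was present is still present. So the new missing mass $M^{(j)}$ satisfies
$$M^{(j)}\le M+p_j.$$

Since $0\le M\le1$, we may differentiate under the expectation. Also $\mathbb E[Me^{\lambda M}]=\sum_jp_jq_j\,\mathbb Ee^{\lambda M^{(j)}}$. Hence, for $\lambda\ge0$,
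$$\psi'(\lambda)=\sum_jp_jq_j\left(\frac{\mathbb Ee^{\lambda M^{(j)}}}{\mathbb Ee^{\lambda M}}-1\right)\le\sum_jp_je^{-np_j}\big(e^{\lambda p_j}-1\big)=\int_0^\lambda V(n-u)\,du.\tag{2}$$
For $\lambda\le0$ the inequality is reversed, because the ratio of expectations is then at least $e^{\lambda p_j}$, and $e^{\lambda p_j}-1\le0$.

**Left tail.** As $V$ is decreasing, we get $\psi'(\lambda)\ge\lambda V(n)$ for $\lambda\le0$. Integrating over $[\lambda,0]$ gives $\psi(\lambda)\le V(n)\lambda^2/2$.

**Right tail.** By the definition of $v_n^*$, we have $V(n-u)\le v_n^*(1-u/n)^{-3}$ for $0\le u<n$. So (2) gives, for $0\le\lambda<n$,
$$\psi(\lambda)\le v_n^*\int_0^\lambda\!\!\int_0^w\frac{du\,dw}{(1-u/n)^3}=\frac{v_n^*\lambda^2}{2(1-\lambda/n)}.$$

**Proof of (1).** For $0\le s<1$, expanding $e^{snp_j}$ gives
$$n^2\,V\big((1-s)n\big)=\sum_{r\ge2}r(r-1)s^{r-2}\,\Phi_r(n)\le\frac{2}{(1-s)^3}\sup_{r\ge2}\Phi_r(n).$$
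This is the first inequality in (1). The second holds because $\Phi_r\le\Phi_{\ge2}$ for $r\ge2$. ∎

## 3. Proof of Theorem 2

As in [1], we use the classical asymptotics of Karlin [13] and of Gnedin, Hansen and Pitman [14]. Under $(\mathrm R_\alpha)$, for each *fixed* integer $r\ge2$,
$$\sum_j(tp_j)^re^{-tp_j}\sim\Gamma(r-\alpha)\,a(t)\qquad(t\to\infty).\tag{3}$$
Appendix A proves (3) for completeness.

For $r=2$ the left side of (3) is $t^2V(t)$, which gives the asymptotics of $v_n^-$. For $r=3$ it is $-t^3V'(t)$. Dividing,
$$\frac{tV'(t)}{V(t)}\to\alpha-2.\tag{4}$$

**The equality $v_n^*=v_n^-$.** Let $g(t)=t^3V(t)$. By (4), $tg'(t)/g(t)\to1+\alpha>0$. So $g$ increases to infinity on some half-line $[t_0,\infty)$, while $g\le t_0^3$ on $[0,t_0]$. For large $n$, the maximum of $g$ on $[0,n]$ is therefore $g(n)$. This says that $v_n^*=V(n)=v_n^-$.

All the concentration inequalities are now proved. It remains to compute two limits.

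**The ratio $v_n^-/v_n^+$.** Termwise differentiation gives $\Phi_{\ge2}'(t)=tV(t)$. Also $\Phi_{\ge2}(t)\to\infty$, since $(\mathrm R_\alpha)$ forces infinitely many symbols. By l'Hôpital's rule and (4),
$$\lim_{t\to\infty}\frac{t^2V(t)}{2\Phi_{\ge2}(t)}=\lim_{t\to\infty}\frac{2tV(t)+t^2V'(t)}{2tV(t)}=\frac\alpha2.$$

**The variance.** Integrating (4) against $dt/t$ over $[n,2n]$ gives $V(2n)/V(n)\to2^{\alpha-2}$. In the Poisson setting the $A_j$ are independent, so $\operatorname{Var}(M)=V(n)-V(2n)$ and we are done.

In the binomial setting, $\operatorname{Var}(M)=S(n)-S(2n)-R$, where
$$S(n)=\sum_jp_j^2(1-p_j)^n,\qquad R=\sum_{i\ne j}p_ip_j\big[(1-p_i)^n(1-p_j)^n-(1-p_i-p_j)^n\big].$$
We use the inequality $0\le x^n-y^n\le n(x-y)x^{n-1}$, valid for $0\le y\le x$, twice.

First take $x=e^{-p_j}$ and $y=1-p_j$, so that $x-y\le p_j^2/2$. By (3) with $r=4$,
$$0\le V(n)-S(n)\le\frac{e\,n}2\sum_jp_j^4e^{-np_j}=O\big(V(n)/n\big).$$

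Next take $x=(1-p_i)(1-p_j)$ and $y=1-p_i-p_j$, so that $x-y=p_ip_j$ and $x^{n-1}\le e\cdot e^{-n(p_i+p_j)}$. This gives
$$0\le R\le e\,n\,V(n)^2.$$
By dominated convergence, $nV(n)=\sum_jp_j\,(np_je^{-np_j})\to0$, so $R=o(V(n))$. Hence $\operatorname{Var}(M)=V(n)-V(2n)+o(V(n))$, as required. ∎

## Appendix A. Proof of the classical estimate (3)

Let $\mu_t=a(t)^{-1}\sum_j\delta_{tp_j}$ and $f(u)=u^re^{-u}$. We must show that
$$\int f\,d\mu_t\to\int_0^\infty f(u)\,u^{-\alpha-1}du=\Gamma(r-\alpha).$$
For every $\alpha\in[0,1]$, the hypothesis $(\mathrm R_\alpha)$ gives
$$\mu_t[x,y)=\frac{L(t/x)-L(t/y)}{a(t)}\to\int_x^yu^{-\alpha-1}du\qquad(0<x<y<\infty).\tag{5}$$
Approximating $f$ uniformly by step functions, we get the required convergence on each dyadic interval $I_k=[2^k,2^{k+1})$, $k\in\mathbb Z$. It remains to dominate the sum over $k$.

Put $D(t)=L(t)-L(t/2)$, so that $\mu_t(I_k)=D(2^{-k}t)/a(t)$. By (5), $D(t)/a(t)$ has a finite positive limit, and $D(2t)/D(t)\to2^\alpha\in[1,2]$. As $D$ is integer-valued, there is $t_1$ such that, for $t\ge t_1$,
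$$D(t)\ge1\qquad\text{and}\qquad \tfrac13\le D(2t)/D(t)\le3.$$
It follows that
$$D(2^{-k}t)\le L(t_1)\,3^{|k|}D(t)\qquad(t\ge t_1,\ k\in\mathbb Z).$$
Indeed, if $2^{-k}t\ge t_1$, iterate the ratio bound. Otherwise the left side is at most $L(t_1)$.

Thus $\mu_t(I_k)\le C\,3^{|k|}$ for all $k$ and all large $t$, with $C$ constant. Since $r\ge2$, we have $\sum_k3^{|k|}\sup_{I_k}f<\infty$, and dominated convergence applies. ∎

## Appendix B. The companion bounds for occupancy counts

This appendix is not needed for Theorem A. It shows that the same differentiation gives the occupancy-count inequalities of [1], again without negative association.

Work in the binomial setting. Let $X_j$ be the number of occurrences of $j$. For $r\ge1$, let $K_r=\#\{j:X_j=r\}$ and $K=K_{\ge r}=\#\{j:X_j\ge r\}$. Put $\phi(\lambda)=e^\lambda-1-\lambda$. Then, for all real $\lambda$,
$$\log\mathbb Ee^{\lambda(K-\mathbb EK)}\le\min\big\{\mathbb EK\cdot\phi(\lambda),\ \ r\,\mathbb EK_r\cdot\phi(|\lambda|)\big\}.\tag{6}$$

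*Proof.* Let $B_j=\mathbf 1\{X_j\ge r\}$ and $\pi_j=\mathbb EB_j$. Indices with $\pi_j\in\{0,1\}$ contribute nothing below.

Given $X_j=k$, the other observations form a sample of size $n-k$ from $p$ conditioned to avoid $j$. So $K-B_j$ is stochastically smaller given $B_j=1$ than given $B_j=0$. For $\lambda\ge0$ this yields
$$\frac{\mathbb E[B_je^{\lambda K}]}{\mathbb Ee^{\lambda K}}-\pi_j\le\frac{\pi_je^\lambda}{1-\pi_j+\pi_je^\lambda}-\pi_j=\frac{\pi_j(1-\pi_j)(e^\lambda-1)}{1-\pi_j+\pi_je^\lambda},$$
and the inequality is reversed for $\lambda\le0$.

The denominator is at least $1-\pi_j$, and also at least $\min(1,e^\lambda)$. Summing over $j$ and integrating in $\lambda$ bounds the left side of (6) by $\mathbb EK\cdot\phi(\lambda)$, and also by $\sum_j\pi_j(1-\pi_j)\,\phi(|\lambda|)$. Finally,
$$\pi_j(1-\pi_j)\le\operatorname{Cov}(X_j,B_j)=(1-p_j)\,r\,\mathbb P(X_j=r).$$
The inequality holds because the two conditional means of $X_j$ given $B_j$ differ by at least $1$. For the equality, put $b_k=\mathbb P(X_j=k)$ and sum the identity $(k-np_j)b_k=(1-p_j)\big(kb_k-(k+1)b_{k+1}\big)$ over $k\ge r$. ∎

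The Bernstein inequality for $K_r=K_{\ge r}-K_{\ge r+1}$ in [1, Proposition 3.5] follows from (6) by Chernoff's bound and a union bound.

**Two side statements in [1].** Two left-tail claims in [1], neither part of Theorem A, are not reproduced here because they fail as printed.

* Proposition 3.4 states (6) with $\phi(\lambda)$ in place of $\phi(|\lambda|)$. Take $p=(\frac12,\frac12)$, $n=4$ and $r=1$. As $\lambda\to-\infty$, the left side is asymptotic to $\frac78|\lambda|$, while $\mathbb EK_1\cdot\phi(\lambda)\sim\frac12|\lambda|$.
* Proposition 3.7 also asserts the left-tail bound for $M$ with the smaller factor $\sum_jp_j^2q_j(1-q_j)$. Take the Poisson setting with $p=(\frac12,\frac12)$ and $n=1$. This factor then equals $\operatorname{Var}(M)$, and the third cumulant of $M$ is negative because $q_j>\frac12$. So the bound fails for small $\lambda<0$.
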